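\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\let\epsilon\varepsilon
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of a Sum-Product Estimate Beyond $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every finite $A\subset\R$ satisfies
\[
\max\{|A+A|,|AA|\}\gg_\epsilon |A|^{\frac43+\frac1{402}-\epsilon}.
\]
This contains Cushman's estimate, whose exponent is $\frac43+\frac{10}{4407}$. The proof quotes only the Szemer\'edi-Trotter theorem. It uses no regularization lemma, decomposition theorem or iteration.
\end{abstract}

\maketitle

\section{Introduction}

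For finite sets $A,B$ of real numbers, write
\[
A+B=\{a+b: a\in A,\ b\in B\},\qquad AB=\{ab: a\in A,\ b\in B\}.
\]
An arithmetic progression has few sums, and a geometric progression has few products. The sum-product problem asks how close one set can come to having both properties. It goes back to Erd\H{o}s and Szemer\'edi \cite{ES}, whose conjecture reads as follows over $\R$.

\begin{conjecture}\label{conj}
Given $\epsilon>0$, every finite $A\subset\R$ satisfies
\[
\max\{|A+A|,|AA|\}\gg_\epsilon|A|^{2-\epsilon}.
\]
\end{conjecture}

Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} have disproved Conjecture \ref{conj}, and the correct exponent is unknown. Solymosi \cite{So} showed that it is at least $\frac43$. Konyagin and Shkredov \cite{KS} were the first to pass this value, and their method was sharpened by Shakan \cite{Sh}, Rudnev and Stevens \cite{RS}, and Bloom \cite{Bl}, among others. Cushman \cite{Cu} reached $\frac43+\frac{10}{4407}$. Zhang, Wang and Zeng \cite{ZWZ} then obtained $\frac43+\frac1{303}$, the largest value we know of in the literature.

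The last two proofs both quote \cite[Proposition 1]{RS}, and each needs two iterative constructions. One is a regularization of the $\frac{12}{7}$-th additive energy, which feeds an argument about popular sums and rich elements. The other exhausts half of $A$ by structured pieces: this is a lemma of Bloom in \cite{Cu}, and Shakan's decomposition theorem in \cite{ZWZ}. We prove the following directly from the Szemer\'edi-Trotter theorem, with neither construction.

\begin{theorem}\label{thm}
Every finite $A\subset\R$ with $|A|\ge2$ satisfies
\[
\max\{|A+A|,|AA|\}\gg |A|^{\frac43+\frac1{402}}(\log|A|)^{-O(1)}.
\]
\end{theorem}

Since $\frac1{402}>\frac{10}{4407}$, this implies Cushman's sum-product theorem, even with $\epsilon=0$. Our aim is simplicity, and the exponent is smaller than that of \cite{ZWZ}. Remark \ref{rem} shows that quoting one lemma from that paper would raise it to $\frac43+\frac5{1362}$, which is larger. The results of \cite{Cu} on convex sets have been superseded in \cite{CDW}, and we do not treat them.

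\subsection*{Outline of Proof}

The overall strategy is that of Konyagin and Shkredov. Let $A\subset\R_{>0}$ have $n$ elements, and let $m$ be an upper bound for $|A+A|$ and $|AA|$. We estimate one multiplicative energy from both sides. Up to logarithms,
\begin{equation}\label{eq:outline}
\frac{n^{18}}{m^{11}}\ \lesssim\ E^\times(AA,A)\ \lesssim\ (nm^{24})^{1/10},
\end{equation}
and therefore $m\gtrsim n^{179/134}=n^{\frac43+\frac1{402}}$. This energy is also the intermediate quantity in \cite[Lemma 4.1]{ZWZ}.

Each side of \eqref{eq:outline} rests on one elementary lemma. The first finds additive structure in one of the sets
\[
A_\lambda=\{a\in A:\lambda a\in A\}.
\]

\begin{lemma}\label{lem:slopes}
Let $A,\Lambda\subset\R_{>0}$ be finite, with $\tau\le|A_\lambda|<2\tau$ for all $\lambda\in\Lambda$. Let $N$ be an integer such that
\[
2\le N\le|\Lambda|,\qquad N|\Lambda|\tau^2\ge16|A+A|^2.
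\]
Then there are $\lambda\in\Lambda$ and sets $Y,W\subset\R$, with $|Y|\le2N\tau$ and $|W|\le2\tau$, such that
\[
\#\{(y,w)\in Y\times W: y-w\in A_\lambda\}\ge\frac{\tau^2}{8N}.
\]
\end{lemma}

As in \cite{KS,RS}, we group the lines through the origin into blocks of $N$ and look for coincidences $p+q=p'+q'$ among the points of $A\times A$ in a block. Those papers pigeonhole the lines of all four points, which gives $\gg\tau^2/N^2$ pairs $(y,w)$ with $|Y|,|W|\ll\tau$. The new observation is that \emph{three lines suffice}: the fourth point may range over the whole block. This multiplies both the number of pairs and $|Y|$ by $N$. The resulting lower bound for $|AA_\lambda|$ (Lemma \ref{lem:products}) is quadratic in the number of pairs but loses only $|Y|^{3/2}$, so we gain a factor $N^{1/2}$.

This gain is what allows the rest of the proof to be short. In place of the additive arguments of \cite{RS,Cu}, we can use the much simpler one by which Schoen and Shkredov \cite{SS} obtained the exponent $\frac{14}9$ for sumsets of convex sets. We follow its treatment by Li \cite{Li}. Here $E_3$ is the third additive energy, defined below.

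\begin{lemma}\label{lem:SS}
Every finite nonempty $B\subset\R$ satisfies
\[
|B|^{27}\le|B+B|^7\,E_3(B)^4\,E_3(B,B+B).
\]
\end{lemma}

We apply Lemma \ref{lem:SS} to a single subset of $A$, chosen as in one step of Shakan's decomposition \cite{Sh}. The subset need not be large, so there is nothing to iterate. Without the gain of $N^{1/2}$, this route would give only $\frac43+\frac1{447}$, which is below Cushman's exponent.

\subsection*{Notation and Basic Results}

All sets are finite. The symbols $\ll,\gg$ hide absolute constants, and $\lesssim,\gtrsim$ also hide a fixed power of $\log|A|$.

Let $\delta_{X,Y}(t)$ be the number of $(x,y)\in X\times Y$ with $x-y=t$, and put
\[
E_k(X,Y)=\sum_t\delta_{X,Y}(t)^k.
\]
For sets of positive numbers, let $r_{X/Y}(t)$ be the number of $(x,y)\in X\times Y$ with $x/y=t$. Thus $r_{X/X}(\lambda)=|X_\lambda|$. Put
\begin{equation}\label{eq:mult}
E^\times(X,Y)=\sum_t r_{X/Y}(t)^2=\sum_\lambda|X_\lambda||Y_\lambda|.
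\end{equation}
Both sums count the solutions of $x/y=x'/y'$. When $X=Y$ we write $\delta_X$, $E_k(X)$ and $E^\times(X)$. By Cauchy-Schwarz,
\begin{equation}\label{eq:CS}
E_2(X)\ge\frac{|X|^4}{|X+X|},\qquad E^\times(X)\ge\frac{|X|^4}{|XX|}.
\end{equation}

\emph{Dyadic pigeonholing} refers to the following fact. Let $f$ be a nonzero, finitely supported function with values in $\{0,1,\dots,|A|^2\}$, and let $k\in\{1,2\}$. Then for some $t\ge1$ the set $L=\{x:t\le f(x)<2t\}$ satisfies $t^k|L|\gtrsim\sum_xf(x)^k$.

\subsection*{Organization of Paper}

Section \ref{sec:key} proves Lemmas \ref{lem:slopes} and \ref{lem:SS}. Section \ref{sec:ST} derives the incidence estimates we need. Section \ref{sec:proof} establishes \eqref{eq:outline}, and with it Theorem \ref{thm}.

\section{Proof of Key Lemmas}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{lem:slopes}]
Let $\ell_\lambda$ be the line through the origin with slope $\lambda$. It contains $|A_\lambda|$ points of $A\times A$, namely the points $(a,\lambda a)$ with $a\in A_\lambda$. Divide the lines $\ell_\lambda$, $\lambda\in\Lambda$, into blocks of $N$ consecutive lines, discarding fewer than $N$. There are at least $|\Lambda|/(2N)$ blocks.

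A \emph{pair} of a block is a set $\{p,q\}\subset A\times A$ whose two points lie on different lines of that block. Each block has at least $\binom N2\tau^2\ge N^2\tau^2/4$ pairs. The sum $p+q$ lies in $(A+A)\times(A+A)$, and its slope is between the slopes of $p$ and $q$. So pairs of different blocks have different sums, and in some block the number of distinct sums is at most
\[
\frac{2N|A+A|^2}{|\Lambda|}\le\frac{N^2\tau^2}8.
\]
Fix this block, and let $Q$ be the set of points of $A\times A$ on its lines, so that $|Q|\le2N\tau$.

At least $N^2\tau^2/8$ pairs $\{p,q\}$ of the block have the same sum as some other pair $\{p',q'\}$. The two pairs cannot lie on the same two lines, because a vector decomposes uniquely along two given directions. We may therefore label the points so that
\begin{equation}\label{eq:collision}
p+q=p'+q',\qquad p\in\ell_\lambda,\quad q\in\ell_\mu,\quad p'\in\ell_\nu,\quad q'\in Q,
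\end{equation}
where $\lambda,\mu,\nu$ are distinct. There are at most $N^3$ triples $(\lambda,\mu,\nu)$, so one of them occurs for at least $\tau^2/(8N)$ pairs $\{p,q\}$. Fix it, and put
\[
\varphi(s,t)=\frac{t-\nu s}{\lambda-\nu},\qquad Y=\varphi(Q),\qquad W=\varphi(Q\cap\ell_\mu).
\]
The linear form $\varphi$ vanishes on $\ell_\nu$ and sends $(a,\lambda a)$ to $a$. Hence \eqref{eq:collision} gives
\[
\varphi(q')-\varphi(q)=\varphi(p)\in A_\lambda.
\]
Since $\varphi$ is injective on each of $\ell_\lambda$ and $\ell_\mu$, the element $(\varphi(q'),\varphi(q))$ of $Y\times W$ determines $p$ and $q$. So we obtain at least $\tau^2/(8N)$ such elements.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:SS}]
Let $S=B+B$. For $s,s'\in S$, let $R(s,s')$ count the triples $(a,b,c)\in B^3$ with $a+b=s$ and $a+c=s'$. Such a triple has $b-c=s-s'$. Two triples give the same $(s,s')$ exactly when $a'-a=b-b'=c-c'$, so $\sum R(s,s')^2=E_3(B)$. Also $\sum_{s,s'\in S}\delta_B(s-s')=E_2(B,S)$. By Cauchy-Schwarz,
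\[
|B|\,E_{3/2}(B)=\sum_{s,s'\in S}R(s,s')\,\delta_B(s-s')^{1/2}\le E_3(B)^{1/2}E_2(B,S)^{1/2}.
\]
H\"older's inequality gives
\[
E_2(B)^3\le E_{3/2}(B)^2E_3(B),\qquad E_2(B,S)^2\le|B||S|\,E_3(B,S).
\]
Combining these three inequalities,
\[
|B|^4E_2(B)^6\le E_3(B)^4E_2(B,S)^2\le|B||S|\,E_3(B)^4E_3(B,S).
\]
By \eqref{eq:CS}, the left side is at least $|B|^{28}/|S|^6$.
\end{proof}

\section{Szemer\'edi-Trotter Lemmas}\label{sec:ST}

The Szemer\'edi-Trotter theorem \cite{ST} states that, for $P\subset\R^2$ and $k\ge2$, the number of lines containing at least $k$ points of $P$ is $\ll|P|^2/k^3+|P|/k$. For $k\le2|P|^{1/2}$ this is $\ll|P|^2/k^3$. Summing over dyadic $k$ gives
\begin{equation}\label{eq:ST}
\sum_{\ell\,:\ 2\le|\ell\cap P|\le K}|\ell\cap P|^3\ll|P|^2\log(2K)\qquad\text{for }1\le K\le2|P|^{1/2}.
\end{equation}
We draw two consequences, both known in substance. The first is a form of the ``few sums, many products'' principle of Elekes and Ruzsa \cite{ER}. Compare \cite{MRS} and \cite[Lemma 3]{RS}.

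\begin{lemma}\label{lem:products}
Let $A,Z\subset\R_{>0}$ and $Y,W\subset\R$ be nonempty, and let $\Gamma$ be the set of $(y,w)\in Y\times W$ with $y-w\in Z$. Then
\[
|A|^2|\Gamma|^2\ll|AZ|\,E^\times(A)^{1/2}\,(|Y||W|)^{3/2}\log(4|W|).
\]
\end{lemma}

\begin{proof}
For $u>0$, let $h(u)$ count the solutions of $y'-w'=u(y-w)\ne0$ with $y,y'\in Y$ and $w,w'\in W$. The map $(a,y,w)\mapsto a(y-w)$ sends $A\times\Gamma$ into $AZ$. Two applications of Cauchy-Schwarz give
\begin{equation}\label{eq:h}
\frac{|A|^2|\Gamma|^2}{|AZ|}\le\sum_{u>0}r_{A/A}(u)h(u)\le E^\times(A)^{1/2}\Big(\sum_{u>0}h(u)^2\Big)^{1/2}.
\end{equation}

Let $P=(Y\times W)\cup(W\times Y)$, and let $\mathcal L_u$ be the set of lines of slope $-u$ containing at least two points of $P$. For a solution counted by $h(u)$, the points $(y,w')$ and $(w,y')$ of $P$ are distinct and span a line of slope $-u$. The lines of $\mathcal L_u$ are disjoint, so Cauchy-Schwarz gives
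\[
h(u)^2\le\Big(\sum_{\ell\in\mathcal L_u}|\ell\cap P|^2\Big)^2\le|P|\sum_{\ell\in\mathcal L_u}|\ell\cap P|^3.
\]
Each of these lines contains at most $2\min(|Y|,|W|)\le2|P|^{1/2}$ points of $P$. By \eqref{eq:ST}, $\sum_uh(u)^2\ll|P|^3\log(4|W|)$. Substitute this in \eqref{eq:h} and use $|P|\le2|Y||W|$.
\end{proof}

The second is the usual third energy bound for a set whose elements are ratios in many ways. Compare \cite[Lemma 2]{RS}.

\begin{lemma}\label{lem:E3}
Let $B,C,\Pi\subset\R_{>0}$ be nonempty, with $|B|\le|\Pi|$. Suppose that for each $b\in B$ there are at least $T\ge1$ elements $c\in C$ with $bc\in\Pi$. Then for every nonempty $U\subset\R$,
\[
E_3(B,U)\ll\frac{|C|^2|\Pi|^2|U|^2}{T^3}\log(2|\Pi|).
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_{B,U}$. The $x$ with $\delta(x)\le2|C|/T$ contribute at most $4|C|^2|B||U|/T^2$ to $\sum_x\delta(x)^3$. This is acceptable, because $T|B|\le|\Pi|^2$.

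Now suppose that $\delta(x)>2|C|/T$. Let $P=\Pi\times U$, and for $c\in C$ let $\ell_{c,x}$ be the line $\{(s,t):s/c-t=x\}$. If $b-u=x$ with $b\in B$, $u\in U$ and $bc\in\Pi$, then $(bc,u)\in\ell_{c,x}\cap P$. Hence $\sum_{c\in C}|\ell_{c,x}\cap P|\ge T\delta(x)$. The lines with just one point of $P$ contribute at most $|C|<T\delta(x)/2$ to this sum. By H\"older's inequality,
\[
\Big(\frac{T\delta(x)}2\Big)^3\le|C|^2\sum_{c\in C\,:\ |\ell_{c,x}\cap P|\ge2}|\ell_{c,x}\cap P|^3.
\]
Different $(c,x)$ give different lines, and each line contains at most $\min(|\Pi|,|U|)\le|P|^{1/2}$ points of $P$. Sum over $x$ and apply \eqref{eq:ST}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Replacing $A$ by the larger of $A\cap\R_{>0}$ and $(-A)\cap\R_{>0}$, we may assume that $A\subset\R_{>0}$. We may also assume that $n=|A|$ is large. Put
\[
\Pi=AA,\qquad m=\max\{|A+A|,\ |AA|,\ n^{4/3}\}.
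\]
It suffices to show that $m\gtrsim n^{179/134}$, since for large $n$ this forces $m>n^{4/3}$. As $\frac{179}{134}<\frac75$, we may assume that $m\le n^{7/5}$. We now prove the two inequalities in \eqref{eq:outline}.

\subsection*{The lower bound}

Dyadic pigeonholing and \eqref{eq:CS} give $1\le\tau\le n$ and a set $\Lambda_0$, with $\tau\le|A_\lambda|<2\tau$ for $\lambda\in\Lambda_0$, such that
\[
|\Lambda_0|\tau^2\gtrsim E^\times(A)\ge n^4/m.
\]
Let $\Lambda$ consist of the $\lceil|\Lambda_0|/2\rceil$ elements of $\Lambda_0$ for which $|AA_\lambda|$ is smallest, breaking ties arbitrarily. Put
\[
N=1+\left\lceil\frac{16m^2}{|\Lambda|\tau^2}\right\rceil.
\]
Since $m\ge n^{4/3}$, we have $N\lesssim m^3/n^4\le n^{1/5}$. On the other hand $|\Lambda|\gtrsim n^2/m\ge n^{3/5}$. So $2\le N\le|\Lambda|$, and Lemma \ref{lem:slopes} supplies $\lambda\in\Lambda$ and sets $Y,W$. Lemma \ref{lem:products} with $Z=A_\lambda$ then gives
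\[
|AA_\lambda|\gtrsim\frac{n^2(\tau^2/N)^2}{E^\times(A)^{1/2}(N\tau^2)^{3/2}}=\frac{n^2\tau}{E^\times(A)^{1/2}N^{7/2}}.
\]
By the choice of $\Lambda$, the same bound holds for every element of $\Lambda_0\setminus\Lambda$. It therefore holds for at least half of the elements of $\Lambda_0$.

If $x\in AA_\lambda$, then $x$ and $\lambda x$ both lie in $\Pi$. Thus $AA_\lambda\subset\Pi_\lambda$, an inclusion due to Katz and Koester \cite{KK}. By \eqref{eq:mult},
\begin{equation}\label{eq:lower}
E^\times(\Pi,A)\ge\sum_{\lambda\in\Lambda_0}|A_\lambda||AA_\lambda|
\gtrsim\frac{n^2|\Lambda_0|\tau^2}{E^\times(A)^{1/2}N^{7/2}}
\gtrsim\frac{n^2E^\times(A)^{1/2}}{N^{7/2}}
\gtrsim\frac{n^{18}}{m^{11}}.
\end{equation}

\subsection*{The upper bound}

Note that $r_{\Pi/A}(c)$ counts the $a\in A$ with $ac\in\Pi$, and that $\sum_cr_{\Pi/A}(c)=n|\Pi|$. Dyadic pigeonholing gives $\Delta\ge1$ and a set $C$, with $r_{\Pi/A}(c)\ge\Delta$ for $c\in C$, such that
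\[
E^\times(\Pi,A)\lesssim\Delta^2|C|,\qquad\Delta|C|\le nm.
\]
At least $\Delta|C|$ elements $(a,c)\in A\times C$ have $ac\in\Pi$. Apply dyadic pigeonholing to the function $a\mapsto\#\{c\in C:ac\in\Pi\}$ on $A$, which is at most $|\Pi|$. We obtain $B\subset A$ and $T$ satisfying the hypotheses of Lemma \ref{lem:E3}, with
\[
\Delta|C|\lesssim|B|T,\qquad T\le m.
\]
Hence $E_3(B,U)\lesssim D|U|^2$ for every $U$, where $D=m^2|C|^2/T^3$. Use this in Lemma \ref{lem:SS} with $U=B$ and $U=B+B$. Since $|B+B|\le m$, we get
\begin{equation}\label{eq:B}
|B|^{19}\lesssim D^5m^9=\frac{m^{19}|C|^{10}}{T^{15}}.
\end{equation}
Therefore $(\Delta|C|)^{19}\lesssim(|B|T)^{19}\lesssim m^{19}|C|^{10}T^4\le m^{23}|C|^{10}$, and so
\begin{equation}\label{eq:upper}
E^\times(\Pi,A)^{10}\lesssim\Delta|C|\cdot\Delta^{19}|C|^9\lesssim nm^{24}.
\end{equation}

Comparing \eqref{eq:lower} with \eqref{eq:upper} gives $n^{180}m^{-110}\lesssim nm^{24}$, that is, $m^{134}\gtrsim n^{179}$. This proves Theorem \ref{thm}. \qed

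\begin{remark}\label{rem}
The gain in Lemma \ref{lem:slopes} can be spent on a larger exponent instead of a shorter proof. Using Cushman's regularization, Zhang, Wang and Zeng prove the following \cite[Lemma 5.1]{ZWZ}: if $E_3(B,U)\le d|B||U|^2$ for all finite $U\subset\R$, then $d^{17}|B+B|^{29}\gtrsim|B|^{46}$. Quoting this in place of Lemma \ref{lem:SS} turns \eqref{eq:B} into $|B|^{63}\lesssim D^{17}m^{29}$. As above, we get $(\Delta|C|)^{63}\lesssim m^{75}|C|^{34}$, and so
\[
E^\times(\Pi,A)^{34}\lesssim(\Delta|C|)^5\cdot\Delta^{63}|C|^{29}\lesssim n^5m^{80}.
\]
Together with \eqref{eq:lower}, this gives $m^{454}\gtrsim n^{607}$. The resulting exponent is $\frac43+\frac5{1362}$, which exceeds $\frac43+\frac1{303}$.
\end{remark}

\end{document}
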